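\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\CC{\mathcal C}
\def\FF{\mathcal F}
\def\GG{\mathcal G}
\def\ee{\mathrm e}
\def\ve{\varepsilon}
\def\vp{\varphi}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\Norm}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}

\begin{document}

\title[Invariant measures for delay equations with non-degenerate noise]{Invariant measures for stochastic delay equations with non-degenerate noise: universality and the threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every continuous flow on a compact metric space is the exact long-time dynamics of a uniformly elliptic equation in $\R^4$ whose drift is a smooth vector field and whose diffusion coefficient contains a single delay. In particular, the invariant measures of such an equation can form any metrizable Choquet simplex. For general functional equations with non-degenerate noise we prove uniqueness of the invariant measure under a doubly logarithmic integrability condition, and we show that the exponents in this condition are optimal.
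\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\noindent A non-explosive elliptic diffusion with smooth coefficients has at most one invariant measure, and if it has one, all transition probabilities converge to it. This theorem of Doob and Khasminskii (see \cite[Ch.~4]{DZ}) needs no growth condition. Similar results hold for functional differential equations with additive noise \cite{S84}. If the diffusion coefficient depends on the past, the classical proof breaks down, because the initial segment may be recoverable from any later segment \cite{S05}. Existence of invariant measures for such equations was proved by Es-Sarhir, van Gaans and Scheutzow \cite{EGS} for superlinear dissipative drifts, and by Butkovsky and Scheutzow \cite{BS} under conditions of Veretennikov--Khasminskii type. Hairer, Mattingly and Scheutzow \cite{HMS} obtained uniqueness and weak convergence for uniformly non-degenerate noise under a global Lipschitz condition, one-sided for the drift. Kulik and Scheutzow \cite{KS} relaxed it to a global H\"older condition. These results leave open how much of the classical theorem follows from non-degeneracy alone.

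Our main result is that none of it does. Put
\[
\theta(x)=\Big(\frac32+\frac1\pi\arctan x\Big)^{1/2},
\]
so that $1<\theta^2<2$, and consider the equation
\begin{equation}\label{main}
dX(t)=b(X(t))\,dt+\operatorname{diag}\big(\theta(X^1(t-1)),1,1,1\big)\,dB(t)
\end{equation}
in $\R^4$. Given a continuous flow $(S_t)_{t\in\R}$ on a compact metric space $Y$, we construct a $C^\infty$ vector field $b$ and mutually singular laws $\mu_y$, $y\in Y$, on the space of segments, such that \eqref{main} carries $\mu_y$ to $\mu_{S_ty}$ in time $t$. The set of mixtures $\int\mu_y\,\lambda(dy)$ attracts the law of every solution, and the invariant measures are exactly the mixtures in which $\lambda$ is invariant under the flow (Theorem \ref{universal}). Thus \eqref{main} can have any finite number of ergodic invariant measures. It can also have a unique invariant measure together with solutions whose law is periodic and not constant.

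We also locate the point at which uniqueness is lost. Let $\CC=C([-r,0],\R^d)$ with the maximum norm $\|\cdot\|$, write $x_t(s)=x(t+s)$ for $s\in[-r,0]$, and consider
\begin{equation}\label{general}
dx(t)=\big(f(x_t)+g(x_t)\big)dt+h(x_t)\,dB(t),\qquad x_0=\vp\in\CC .
\end{equation}
With $\Norm{\cdot}$ denoting the Hilbert--Schmidt norm, our hypotheses are as follows.
\begin{enumerate}
\item[$\bf(H_0)$] The maps $f,g\colon\CC\to\R^d$ and $h\colon\CC\to\R^{d\times m}$ are continuous. On bounded sets they are bounded and $g$ is uniformly continuous. The matrix $hh^*$ is invertible, and we write $h^{-1}=h^*(hh^*)^{-1}$.
\item[$\bf(H_1)$] There are $\alpha\in(0,1]$ and a continuous non-decreasing $K\colon[0,\infty)\to[\ee,\infty)$ such that, for $\|\vp\|,\|\psi\|\le R$ and $\|\vp-\psi\|\le1$, we have $\Norm{h^{-1}(\vp)}\le K(R)$ and
\[
2\langle f(\vp)-f(\psi),\vp(0)-\psi(0)\rangle^++\Norm{h(\vp)-h(\psi)}^2\le K(R)\|\vp-\psi\|^{1+\alpha}.
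\]
\item[$\bf(H_2)$] For every $\vp$ there is a weak solution on $[0,\infty)$, and its law is unique.
\end{enumerate}
They hold for every non-explosive equation whose coefficients are Lipschitz, and whose noise is uniformly non-degenerate, on each bounded set. By the standard theory of martingale problems \cite[Ch.~6]{SV}, the segment process is Markov, and a solution given up to a stopping time can be continued to a global one. We write $P_t$ for the transition semigroup. Invariant measures are always probability measures. Let
\[
\omega(R,\delta)=\sup\big\{|h^{-1}(\psi)(g(\vp)-g(\psi))|:\ \|\vp\|\le R,\ \|\vp-\psi\|\le\delta\big\}.
\]
We prove in Theorem \ref{unique} that an invariant measure $\mu$ is the only one as soon as
\begin{equation}\label{crit}
\int_\CC\Big(\log\log K(\|\vp\|+1)+\int_0^\infty\omega\big(\|\vp\|,\exp(-\ee^s)\big)^2\wedge1\;ds\Big)\mu(d\vp)<\infty .
\end{equation}
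The uniqueness theorems of \cite{HMS,KS} are the case of bounded $K$ and $g=0$. In \eqref{crit} one can neither replace $\log\log K$ by a smaller power of it, nor $\omega^2$ by a higher power of $\omega$. We show this in Section \ref{s:sharp} for the scalar equation
\begin{equation}\label{scalar}
dx(t)=\big(-x(t)^3+g(x_t)\big)dt+\theta(x(t-1))\,dB(t),\qquad |g|\le1,\quad r=1,
\end{equation}
which has the form considered in \cite{EGS}.

The proof of uniqueness uses the generalized couplings of \cite{BM,HMS}. The idea of taking the feedback gain to be a negative power of the distance comes from \cite{KS}. We let the gain grow in time, so that two solutions approach each other doubly exponentially fast. The examples rest on a quantitative form of the reconstruction property of \cite{S05}, which makes a delay equation behave like a chain with infinite memory. For such chains Bramson and Kalikow \cite{BK} found non-uniqueness, Johansson and \"Oberg \cite{JO} proved uniqueness for square summable variations, and Berger, Hoffman and Sidoravicius \cite{BHS} showed that the exponent $2$ is optimal. From \cite{BK,BHS} we borrow the idea of a hierarchy of ever rarer events, each of which copies information from a longer stretch of the past. The use of a clock and a register inside a smooth vector field is familiar from analog computation \cite{Br}, and the inductive choice of parameters in Section \ref{s:univ} is in the spirit of Anosov and Katok \cite{AK}.

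Throughout, $\rho\colon\R\to[0,1]$ is a smooth function which equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. A \emph{test function} is a real function bounded by $1$ with Lipschitz constant at most $1$. We shall use the following well-known estimate several times.

\begin{rem}\label{tube}
Let $dx=a(t)\,dt+\sigma(t)\,dB$ be an It\^o process in $\R^d$ and $\gamma$ an $\FF_0$-measurable Lipschitz path with $\gamma(0)=x(0)$. Suppose that $|a-\gamma'|\le\beta$ and $\kappa^{-1}\le\sigma\sigma^*\le\kappa$ until $|x-\gamma|$ reaches $\delta$. Then, with $C=C(\delta,\kappa,d)$,
\[
\PP\Big(\sup_{0\le t\le T}|x(t)-\gamma(t)|<\delta\,\Big|\,\FF_0\Big)\ge\ee^{-C(1+\beta^2)T}.
\]
\end{rem}

\begin{proof}
Let $q=\delta^2-|x-\gamma|^2$. Until $q$ vanishes, the drift of $q^2$ is at least
\[
4\kappa^{-1}(\delta^2-q)-C'(1+\beta)q\ge-C(1+\beta^2)q^2 .
\]
Hence $\ee^{C(1+\beta^2)t}q(t)^2$, stopped at its first zero, is a submartingale. It starts at $\delta^4$, and $q^2\le\delta^4$.
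\end{proof}

\section{Uniqueness of the invariant measure}

\noindent The aim of this section is to show that \eqref{crit} implies uniqueness. We assume $\bf(H_0)$--$\bf(H_2)$ and start with a stability property at a single initial segment.

\begin{proposition}\label{stable}
Suppose that the solution starting from $\vp$ satisfies, for every $c>0$ and almost surely,
\begin{equation}\label{path}
\sup_{t\ge0}\ee^{-ct}\log K(\|x_t\|+1)<\infty,\qquad
\int_0^\infty\omega\big(\|x_t\|,\exp(-\ee^{ct})\big)^2dt<\infty .
\end{equation}
Then for every $\eta\in(0,\frac12)$ there is an open ball $U$ around $\vp$ such that, for all test functions $F$,
\[
\limsup_{t\to\infty}\sup_{\psi\in U}|P_tF(\psi)-P_tF(\vp)|\le9\eta .
\]
\end{proposition}

\begin{proof}
Let $\kappa=\alpha/4$ and $p=2/\kappa$, and define $c>0$ by $\ee^{cr}=(1+\alpha)/(1+3\kappa)$. Put
\[
\ve(t)=\exp(-A\ee^{ct}),\qquad\lambda(t)=\ve(t)^{\kappa-1},
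\]
so that $\ve(t-r)^{1+\alpha}=\ve(t)^{1+3\kappa}$. Take $A$ so large that $2c\log(1/\ve)\le\lambda$ on $[0,\infty)$, that $\int_0^\infty\ve^\kappa dt\le\eta^2$ and $p(2p)^p\int_0^\infty\ve\,dt\le\eta$, and that with probability at least $1-\eta$
\begin{equation}\label{tame}
K(\|x_t\|+1)<\ve(t)^{-\kappa/2},\qquad\int_0^t\omega(\|x_s\|,\ve(s-r))^2ds<\eta^2
\end{equation}
for all $t\ge0$. The last requirement can be met by \eqref{path} and dominated convergence.

Let $\|\psi-\vp\|<\eta\ve(0)$. Consider \eqref{general} together with
\[
dy(t)=\big(f(y_t)+g(x_t)+\lambda(t)z(t)\big)dt+h(y_t)\,dB(t),\qquad y_0=\psi,\quad z=x-y .
\]
The coefficients of this system are continuous and bounded on bounded sets, so it has a weak solution up to explosion. Let $Z=|z|^2/\ve^2$ and let $\tau$ be the first time at which $Z=1$ or \eqref{tame} fails. For $t<\tau$ we have $\|z_t\|\le\ve(t-r)\le1$, so by $\bf(H_2)$ there is no explosion before $\tau$. After $\tau$ we continue both $x$ and $y$ as solutions of \eqref{general}.

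For $t<\tau$, the left side of the displayed inequality in $\bf(H_1)$, evaluated at $(x_t,y_t)$, is at most $\ve^{1+2\kappa}=\lambda\ve^{2+\kappa}$. By It\^o's formula the drift of $Z$ is at most $\lambda(-Z+\ve^\kappa)$, and its quadratic variation grows at rate at most $4\lambda\ve^\kappa Z$. The drift of $Z^p$ is therefore at most
\[
p\lambda Z^{p-1}(-Z+2p\ve^\kappa)\le p\lambda(2p\ve^\kappa)^p\le p(2p)^p\ve .
\]
Thus $\PP(\tau<\infty,\,Z(\tau)=1)\le Z(0)^p+\eta\le2\eta$, and $\PP(\tau<\infty)\le3\eta$.

Up to $\tau$, the process $y$ solves \eqref{general} with $dB$ replaced by $dB+v\,dt$, where
\[
v=h^{-1}(y_t)\big(g(x_t)-g(y_t)+\lambda z\big),\qquad|v|\le\omega(\|x_t\|,\ve(t-r))+\ve^{\kappa/2}.
\]
Hence $\int_0^\tau|v|^2dt\le4\eta^2$, and the Girsanov density $D$ satisfies $\E|D-1|\le(\ee^{4\eta^2}-1)^{1/2}\le3\eta$. By $\bf(H_2)$ we have $P_tF(\psi)=\E[DF(y_t)]$, so that
\[
|P_tF(\psi)-P_tF(\vp)|\le3\eta+2\PP(\tau<\infty)+\ve(t-r)\le9\eta+\ve(t-r).\qedhere
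\]
\end{proof}

\begin{theorem}\label{unique}
Assume $\bf(H_0)$--$\bf(H_2)$ and let $\mu$ be an invariant measure satisfying \eqref{crit}. Then $\mu$ is the only invariant measure. The law of $x_t$ converges weakly to $\mu$ for every solution with $\PP(\|x_t\|\to\infty)=0$, and also for every initial segment satisfying \eqref{path}.
\end{theorem}

\begin{proof}
Let $x'$ be a solution with initial law $\mu$. For $nr\le t\le(n+1)r$ we have $\|x'_t\|\le R_n:=\|x'_{nr}\|\vee\|x'_{(n+1)r}\|$. By \eqref{crit} and the Borel--Cantelli lemma, $\log\log K(R_n+1)=o(n)$ almost surely. By \eqref{crit} and the monotonicity of $\omega$, the series $\sum_n\omega(R_n,\exp(-\ee^{cnr}))^2\wedge1$ has finite mean. Hence it converges almost surely, also without the truncation. It follows that \eqref{path} holds for $\mu$-almost every $\vp$. Fix such a $\vp$ and a ball $U$ as in the proposition.

Let $x$ be a solution independent of $x'$ with $\PP(\|x_t\|\to\infty)=0$. Conditioning on $x$ and using the stationarity of $x'$, we see that $\liminf_{t\to\infty}\|x_t\|\vee\|x'_t\|<\infty$ almost surely. Let $H$ be the event that $x_t$ and $x_t'$ both lie in $U$ at some rational time. Remark \ref{tube} gives $\inf_{\|\psi\|\le R}P_{2r}(\psi,U)>0$. So on $\{\|x_t\|\vee\|x'_t\|\le R\}$ the probability $\PP(H\,|\,\FF_t)$ is bounded below, uniformly in $t$, and L\'evy's zero-one law yields $\PP(H)=1$. Consequently there is a stopping time with finitely many values at which both segments lie in $U$ with probability at least $1-\eta$. The Markov property and the proposition give
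\[
\limsup_{t\to\infty}\Big|\E F(x_t)-\int F\,d\mu\Big|\le20\eta
\]
for all test functions $F$. This proves convergence. Applied to a stationary solution $x$, it proves uniqueness.

Finally, let $\vp$ be any segment satisfying \eqref{path}, with its ball $U$. Then $\mu(U)>0$ by Remark \ref{tube}, and what we have just proved applies to the initial law $\mu(\cdot\,|\,U)$. By the proposition, $\limsup_t|P_tF(\vp)-\int F\,d\mu|\le9\eta$.
\end{proof}

\section{Recovering the past from a segment}

\noindent From now on $r=1$. We consider scalar processes which satisfy
\begin{equation}\label{adm}
dx(t)=\big(-x(t)^3+u(t)\big)dt+\theta(x(t-1))\,dB(t),\qquad t\ge t_0,
\end{equation}
with a progressively measurable $u$. We show that finitely many values of the current segment determine a long stretch of the past with high accuracy. For a path $\xi$ and an integer $N\ge1$ let
\[
Q_N\xi(s)=N\sum_{i=1}^N\Big(\xi\big(s+\tfrac i{N^2}\big)-\xi\big(s+\tfrac{i-1}{N^2}\big)\Big)^2 .
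\]
For an integer $n\ge2$ and $M\ge255$, let $\GG(n,M)$ be the set of all $\xi\in C([-n,0],\R)$ such that
\[
|\xi(s)|\le M,\quad|\xi(s)-\xi(s')|\le M|s-s'|^{1/4},\quad|Q_N\xi(s)-\theta(\xi(s-1))^2|\le MN^{-1/4}
\]
for all $s,s'$ and $N$ for which these expressions are defined.

\begin{proposition}\label{decode}
Let $\delta(n,M)=\frac12M^{-360\cdot10^n}$. There are $s_1,\dots,s_J\in[-1,0]$ such that any two paths $\xi,\xi'\in\GG(n,M)$ with $\max_i|\xi(s_i)-\xi'(s_i)|\le\delta(n,M)$ satisfy $|\xi-\xi'|\le M^{-360}$ on $[-n,0]$.
\end{proposition}

\begin{proof}
Let $d_j$ be the maximum of $|\xi-\xi'|$ on $[-j,-j+1]$. If the points $s_i$ are dense enough, the H\"older bound gives $d_1\le M^{-360\cdot10^n}$. For $j<n$ and $s\in[-j,-j+1-\frac1N]$ we have $|Q_N\xi(s)-Q_N\xi'(s)|\le8MN^2d_j$. Since $(\theta^2)'\ge(2\pi M^2)^{-1}$ on $[-M,M]$,
\[
|\xi(s-1)-\xi'(s-1)|\le2\pi M^2\big(8MN^2d_j+2MN^{-1/4}\big).
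\]
Using the H\"older bound on the remaining interval of length $1/N$, we get
\[
d_{j+1}\le51M^3\big(N^2d_j+N^{-1/4}\big).
\]
If $d_j\le\delta\le M^{-360}$, the choice $N=\lceil\delta^{-4/9}\rceil$ gives $d_{j+1}\le M^4\delta^{1/9}\le\delta^{1/10}$. The claim follows by induction.
\end{proof}

The next lemma shows that the proposition applies to solutions of \eqref{adm}.

\begin{lemma}\label{est}
Assume \eqref{adm} with $|u|\le A$, and let $t\ge t_0+1$. The following hold with constants depending only on $A$ and $p$.
\begin{enumerate}
\item[(a)] For $p\ge2$ we have $\E\big[\sup_{[t,t+1]}|x|^p\,\big|\,\FF_{t-1}\big]\le C$, and $\E|x(s)-x(s')|^p\le C|s-s'|^{p/2}$ for $s,s'\in[t,t+1]$.
\item[(b)] With probability at least $1-C(n+L)/M$, the path $x(s+\cdot)$ belongs to $\GG(n,M)$ for all $s\in[t+n,t+n+L]$.
\item[(c)] If $\sigma$ is $\FF_t$-measurable with values in $[t+1,t+3]$, then $\PP(|x(\sigma)-a|\le\delta)\le C\delta^{1/4}$ for all $a\in\R$ and $\delta\in(0,1]$.
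\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $I(s)=\int_{t-1}^s(u\,ds'+\theta\,dB)$ and $m=\sup_{[t-1,t+1]}|I|$. The function $y=x-I$ satisfies $y'=-x^3$, so $|y|'\le-|y|^3/8$ whenever $|y|>2m$. Hence $|y|\le2\vee2m$ and $|x|\le2+3m$ on $[t,t+1]$. Both bounds now follow from Burkholder's inequality.

(b) By (a) and Kolmogorov's criterion, the supremum and the $\frac14$-H\"older constant of $x$ on a unit interval have bounded mean. Let $\Delta_N(s)=Q_Nx(s)-\theta(x(s-1))^2$. Writing $\underline v$ for the last point $s+i/N^2$ before $v$, we have by It\^o's formula
\[
\Delta_N(s)=2N\int_s^{s+1/N}\!\big(x(v)-x(\underline v)\big)dx(v)+N\int_s^{s+1/N}\!\big(\theta(x(v-1))^2-\theta(x(s-1))^2\big)dv .
\]
By (a), $\|\Delta_N(s)\|_{L^p}\le CN^{-1/2}$. From the definition of $Q_N$ we also get $\|\Delta_N(s)-\Delta_N(s')\|_{L^p}\le CN^2|s-s'|^{1/2}$. By Kolmogorov's criterion, the supremum of $|\Delta_N|$ over an interval of length $N^{-5}$ has $L^{28}$-norm at most $CN^{-1/2}$. Over a unit interval we obtain
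\[
\sum_N\E\sup_s\big(N^{1/4}|\Delta_N(s)|\big)^{28}\le C\sum_NN^{5-7}<\infty .
\]
Now apply Markov's inequality and sum over unit intervals.

(c) Given $\FF_{\sigma-\delta}$, the integral $\int_{\sigma-\delta}^\sigma\theta(x(s-1))\,dB(s)$ is Gaussian with variance at least $\delta$. By (a), the integral of the drift over $[\sigma-\delta,\sigma]$ exceeds $\delta^{3/4}$ in modulus with probability at most $C\delta^{1/4}$. So the probability in question is at most $C\delta^{1/4}+(\delta+\delta^{3/4})\delta^{-1/2}$.
\end{proof}

If $u$ is unbounded, we may apply the lemma to the solution of \eqref{adm} with $u\mathbf 1_{\{|u|\le A\}}$ in place of $u$. The bounds on exceptional events in (b) and (c) therefore remain valid within the event that $|u|\le A$ from $t_0$ until the last time involved.

\section{Sharpness of the uniqueness criterion}\label{s:sharp}

\noindent We now determine the critical growth of the local Lipschitz constants of $g$, and its critical modulus of continuity, for equation \eqref{scalar}. By Lemma \ref{est}(a), the laws of $x_t$, $t\ge2$, are tight, uniformly in $g$ and in the initial condition. For continuous $g$, Girsanov's formula transfers weak well-posedness and the Feller property from the case $g=0$. An invariant measure then exists by the Krylov--Bogoliubov theorem, as in \cite{EGS}.

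\begin{proposition}\label{examples}
Let either $a_k=1$ for all $k$, or $a_k=\exp(-k^5)$ for all $k$. There are an index $k_0$, integers $n_k$ with
\[
\log n_k\le2\log(1/a_{k+1})+\big(\tfrac14+o(1)\big)k^4,
\]
and maps $\Psi_k\colon\CC\to[-1,1]$ with the following properties. Each $\Psi_k$ is a smooth function of finitely many values of the segment, and $\Lip\Psi_k\le\exp\exp(3n_k)$. For
\begin{equation}\label{gdef}
g(\vp)=\sum_{k\ge k_0}a_k\,\rho\big(4(\vp(0)-k)\big)\Psi_k(\vp)
\end{equation}
and every $m\in[-1,1]$, equation \eqref{scalar} has an invariant measure under which $\Psi_k\to m$ almost surely.
\end{proposition}

We first estimate the time spent near the height $k$. Let $W_k(x)=\rho(8(x-k))$.

\begin{lemma}\label{occupation}
There are numbers $p_k=\exp(-(\frac14+o(1))k^4)$ such that, for all large $k$, every solution of \eqref{adm} with $|u|\le1$ satisfies
\[
\E\Big[\int_t^{t+5}W_k(x(s))\,ds\,\Big|\,\FF_t\Big]\ge p_k,\qquad t\ge t_0 .
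\]
\end{lemma}

\begin{proof}
Fix $c>\frac14$ and let $\gamma=8c^2-2c>0$. Since $\theta(y)^2\to2$ as $y\to\infty$, there is $H\ge1$ with $\gamma H^2\ge2c$ and
\[
4cx^3(-x^3-1)+8c^2\theta(y)^2x^6\ge\gamma x^6\qquad\text{for }x,y\ge H .
\]
By Lemma \ref{est}(a) and Remark \ref{tube}, the conditional probability that $x\in[H+1,H+3]$ throughout $[t+2,t+3]$ is bounded below by a positive constant. On this event, and for $k>H+3$, consider
\[
U(s)=\exp\big(cx(t+3+s)^4-cH^4(1-s)^{-2}\big),
\]
stopped when $U=1$ or $x=k$. This happens before $s=1$. Until then $x\ge H(1-s)^{-1/2}$, so $2cH^4(1-s)^{-3}\le\gamma x^6$, and $U$ is a submartingale. Since $U(0)\ge2$ and $U\le\ee^{ck^4}$, the process $x$ reaches $k$ before time $t+4$ with conditional probability at least $\ee^{-ck^4}$. By Remark \ref{tube} it then stays within $\frac18$ of $k$ for a time $k^{-6}$, with probability bounded below. The expectation is thus at least $c'k^{-6}\ee^{-ck^4}$ with $c'>0$, and $c>\frac14$ was arbitrary.
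\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
All estimates below are for $k\ge k_0$ with $k_0$ large. Write $a=a_{k+1}$, $p=p_{k+1}$, $W=W_{k+1}$, and put
\[
T=T_k=5\big\lceil k^{15}/(a^2p)\big\rceil,\qquad n=n_k=T+1,\qquad M=\ee^n .
\]
For $\xi\in C([-n,0],\R)$ let $O(\xi)=\int_{-T}^0W(\xi(s))\,ds$ and
\[
S(\xi)=\int_{\xi(-T)}^{\xi(0)}W(y)\,dy+\int_{-T}^0\Big(W(\xi(s))\xi(s)^3-\tfrac12W'(\xi(s))\theta(\xi(s-1))^2\Big)ds .
\]
For a solution of \eqref{adm}, It\^o's formula gives
\begin{equation}\label{stat}
S(x)=\int_{-T}^0W(x(s))u(s)\,ds+I,\qquad I=\int_{-T}^0W(x(s))\theta(x(s-1))\,dB(s).
\end{equation}
Let $\Phi$ be the projection of $S/(a(O\vee1))$ onto $[-1,1]$. Then $\Lip\Phi\le Ck^3T^2/a\le M$. With $\delta=\delta(n,M)$ and $s_i$ from Proposition \ref{decode}, define
\[
\psi(q)=1\wedge\inf_{\xi\in\GG(n,M)}\Big(\Phi(\xi)+\frac2\delta\max_i|q_i-\xi(s_i)|\Big),\qquad q\in\R^J .
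\]
By that proposition, $\psi(\xi(s_1),\dots,\xi(s_J))$ is within $M^{-359}$ of $\Phi(\xi)$ for $\xi\in\GG(n,M)$. Mollifying $\psi$, we obtain $\Psi_k$ with $\Lip\Psi_k\le2/\delta\le\exp\exp(3n)$ and
\[
|\Psi_k(\xi_0)-\Phi(\xi)|\le k^{-2},\qquad\xi\in\GG(n,M).
\]

Fix $m$ and $N>k_0$, and replace $\Psi_N$ in \eqref{gdef} by the constant $m$. Let $x$ be a stationary solution of the modified equation, indexed by $\R$, and let $\mu^N$ be the law of $x_0$. Put $e_k=4\sum_{j\ge k}j^{-2}$ and $\pi_k=\PP(|\Psi_k(x_0)-m|>e_k)$, so that $\pi_N=0$. For $k<N$ we use four estimates.

First, $x\in\GG(n,M)$ except with probability $Cn\ee^{-n}$. Second, split $[-T,0]$ into blocks of length $5$. As $\ee^{-y}\le1-y/2$ on $[0,1]$, Lemma \ref{occupation} gives $\E\ee^{-O/5}\le\ee^{-Tp/50}$. Hence $O\ge Tp/20\ge k^{15}/(4a^2)$ except with probability $\exp(-k^{15}/20)$. Third, $I$ has quadratic variation at most $2O$. With $\kappa=ak^{-2}$, the exponential supermartingale shows that $|I|\le\kappa O+k^{10}/\kappa$ except with probability $2\exp(-k^{10})$. Together with the lower bound on $O$, this gives $|I|\le2k^{-2}aO$. Fourth, the set of $s\in[-T,0]$ with $|\Psi_{k+1}(x_s)-m|>e_{k+1}$ has measure at most $1$ except with probability $T\pi_{k+1}$.

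Whenever $W(x(s))>0$ we have $u(s)=a\Psi_{k+1}(x_s)$. So if all four estimates hold, \eqref{stat} yields
\[
|\Psi_k(x_0)-m|\le k^{-2}+2k^{-2}+e_{k+1}+2/O\le e_k .
\]
Thus $\pi_k\le3\exp(-k^{10})+T_k\pi_{k+1}$. Since $T_k\le\exp(3k^5)$, downward induction gives
\begin{equation}\label{conc}
\mu^N\big(|\Psi_k-m|>e_k\big)\le4\exp(-k^{10}),\qquad k_0\le k<N .
\end{equation}

Let $\mu$ be a weak limit point of the tight sequence $(\mu^N)$. The original and the modified equations agree until $x$ reaches $N-1$. The probability that this happens within a given time tends to zero as $N\to\infty$, by Lemma \ref{est}(a). By the Feller property $\mu$ is invariant for \eqref{scalar}. The sets in \eqref{conc} are open, so $\mu$ satisfies \eqref{conc} for all $k\ge k_0$, and $\Psi_k\to m$ $\mu$-almost surely.
\end{proof}

Let $L(R)$ be the Lipschitz constant of $g$ on $\{\|\vp\|\le R\}$, and consider the conditions
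\begin{align}
L(R)&\le\exp\exp\exp(cR^4)&&\text{for all large }R,\label{growth}\\
|g(\vp)-g(\psi)|&\le C\Big(\log\log\frac1{\|\vp-\psi\|}\Big)^{-\beta}&&\text{for }0<\|\vp-\psi\|\le\ee^{-\ee}.\label{modulus}
\end{align}

\begin{theorem}\label{sharp}
If \eqref{growth} holds for some $c<\frac14$, or \eqref{modulus} holds for some $\beta>\frac12$, then \eqref{scalar} has exactly one invariant measure, and all transition probabilities converge weakly to it.

There is a smooth $g$ satisfying \eqref{growth} for every $c>\frac14$, and a smooth $g$ satisfying \eqref{modulus} for every $\beta<\frac12$, for each of which \eqref{scalar} has a continuum of mutually singular invariant measures.
\end{theorem}

\begin{proof}
Let $0<c'<\frac14$ and $V(x)=\exp(c'x^4)$. As $\theta^2<2$, the drift of $V(x(t))$ is at most $C-V(x(t))$. Hence every invariant measure satisfies $\int V(\vp(0))\,d\mu\le C$. The maximal inequality for the supermartingale $V(x(t))+C(1-t)$, $0\le t\le1$, gives
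\begin{equation}\label{tail}
\mu(\|\vp\|\ge R)\le2C\ee^{-c'R^4}.
\end{equation}
Under \eqref{growth} we take the whole drift as $f$ in \eqref{general}, and \eqref{crit} follows from \eqref{tail} with $c'>c$. Under \eqref{modulus} we take $f(\vp)=-\vp(0)^3$. Then $K$ is constant and $\omega(R,\exp(-\ee^s))\le Cs^{-\beta}$ for $s\ge1$. In both cases Theorem \ref{unique} applies.

For the second part we use \eqref{gdef}. On a ball of radius $R$ only the terms with $k\le R+1$ are present. So $g$ is smooth, and for $a_k=1$ it satisfies \eqref{growth} for every $c>\frac14$. Now let $a_k=\exp(-k^5)$ and $0<\beta<\frac12$, so that $a_k\le Ck^{-2}n_k^{-\beta}$. Let $\|\vp-\psi\|=\delta=\exp(-\ee^s)$ with $s\ge2$. If $3n_k\le s-1$, then $\Lip\Psi_k\le\delta^{-1/2}$, and these terms contribute at most $C\delta^{1/2}$ to $|g(\vp)-g(\psi)|$. The other terms have $n_k\ge s/6$, and they contribute at most $2\sum a_k\le Cs^{-\beta}$.
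\end{proof}

By \eqref{tail}, in the first example $K$ can be chosen so that $(\log\log K(\|\vp\|+1))^p$ is integrable for every $p<1$ and every invariant measure. In the second, \eqref{crit} holds with $\omega^p$ in place of $\omega^2$ for every $p>2$. Both exponents in \eqref{crit} are therefore optimal.

\section{Invariant measures for the equation with one delay}\label{s:univ}

\noindent We turn to equation \eqref{main}. Fix a continuous flow $(S_t)_{t\in\R}$ on a non-empty compact metric space $(Y,d)$. An \emph{entire solution} is a solution $(X(t))_{t\in\R}$ which is bounded in probability, on some filtered space carrying a Brownian motion whose increments are independent of the past.

\begin{proposition}\label{entire}
There are a $C^\infty$ vector field $b$ and a Borel map $\pi\colon C([-1,0],\R^4)\to Y$ such that \eqref{main} has, for every initial segment, a unique global solution with tight segment process, and the following hold.
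\begin{enumerate}
\item[(a)] Every entire solution satisfies $\pi(X_t)=S_t\pi(X_0)$ for all $t$, almost surely.
\item[(b)] For entire solutions, the law of $\pi(X_0)$ determines the law of $X_0$.
\item[(c)] For every $y\in Y$ there is an entire solution with $\pi(X_0)=y$ almost surely. The law $\mu_y$ of $X_0$ depends continuously on $y$.
\end{enumerate}
\end{proposition}

We describe the vector field and prove two lemmas before giving the proof. Write $X=(x,w,v,z)$. The equation will be
\begin{equation}\label{system}
\begin{aligned}
dx&=\Big(-x^3+\sum_ku_k\Big)dt+\theta(x(t-1))\,dB_1,\qquad u_k=\rho_k(w)\,G_k\Big(\frac v{\Lambda_k},\frac z{\Lambda_k}\Big),\\
dw&=-w\,dt+dB_2,\\
dv&=\Big(-c(w)v+\sum_k\Lambda_k\rho_k(w)\Big)dt+dB_3,\\
dz&=\Big(-c(w)z+\sum_k\Lambda_k\rho_k(w)\,\beta_k\Big(\frac v{\Lambda_k},x\Big)\Big)dt+dB_4 .
\end{aligned}
\end{equation}
The index $k\ge1$ is called the \emph{level}. Level $k$ has a centre $w_k$, with $w_{k+1}\ge w_k+6$, and
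\[
I_k=[w_k-1,w_k+1],\qquad\rho_k(w)=\rho(w-w_k),\qquad c(w)=1+\sum_k\Gamma_k\chi(w-w_k).
\]
Here $\chi\ge0$ is smooth and positive exactly on $\{1<|w|<3\}$, and $\Lambda_k,\Gamma_k\ge1$. The functions $\beta_k\colon\R^2\to[-1,1]$ and $G_k\colon\R^2\to[0,A_k]$ are smooth and Lipschitz, and $1\le A_1\le A_2\le\cdots$. All sums are locally finite, so the drift is smooth. Considering $w,v,z,x$ in this order, one sees that there is no explosion. We write $u=\sum_ku_k$.

The mechanism is as follows. When $w$ enters $I_k$, the clock $v$ and the register $z$ start from almost zero. The register records a segment of $x$. This segment reveals the last point of $Y$ announced by level $k+1$. The function $G_k$ moves that point forward along the flow and announces it in turn, by a short pulse in the drift of $x$.

In an entire solution, $w$ is the stationary Ornstein--Uhlenbeck process driven by $B_2$. Let $\ell_k(t)=\sup\{s\le t:w(s)\notin I_k\}$ and
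\[
r_k(t)=\int_{-\infty}^{\ell_k(t)}\exp\Big(-(t-s)-\Gamma_k\int_s^t\chi(w(s')-w_k)\,ds'\Big)\rho_k(w(s))\,ds .
\]
If $s<\ell_k(t)$ and $\rho_k(w(s))>0$, the inner integral is positive, by continuity of $w$. Hence $\E r_k(t)=\E r_k(0)\to0$ as $\Gamma_k\to\infty$. We shall arrange that
\begin{equation}\label{reset}
\sum_k\Lambda_k\E r_k(0)\le1 .
\end{equation}
With $E(s,t)=\exp(-\int_s^tc(w)\,ds')$, variation of constants gives
\begin{equation}\label{formulas}
\begin{aligned}
v&=v^\circ+\sum_k\Lambda_kv_k,&v_k(t)&=\int_{-\infty}^tE(s,t)\rho_k(w(s))\,ds,\\
z&=z^\circ+\sum_k\Lambda_kz_k,&z_k(t)&=\int_{-\infty}^tE(s,t)\rho_k(w(s))\,\beta_k\Big(\frac{v(s)}{\Lambda_k},x(s)\Big)ds .
\end{aligned}
\end{equation}
Here $v^\circ(t)=\int_{-\infty}^tE(s,t)\,dB_3(s)$, and $z^\circ$ is defined in the same way with $B_4$. Given $w$, these variables are centred Gaussian with variance at most $\frac12$. The times $s<\ell_k(t)$ contribute at most $r_k(t)$ to $v_k(t)$ and to $|z_k(t)|$. Put $R=|v^\circ|+|z^\circ|+\sum_k\Lambda_kr_k$, so that $\E R(t)\le3$. The processes $w,v,z^\circ$ are measurable with respect to the $\sigma$-field $\mathcal E$ generated by the increments of $B_2,B_3,B_4$.

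To define the pulses, embed $Y$ in $[0,1]^{\mathbb N}$. Take a smooth $F\colon\R\to[0,\frac12]$ which is positive exactly on $(0,1)$. Let $F_y(s)=F(s)(1+\sum_{j\ge1}4^{-j}y_js^j)$ on $[0,1]$ and $F_y=0$ elsewhere. Each $F_y$ is smooth with values in $[0,1]$, and $y\mapsto F_y$ is injective and continuous in the supremum norm.

We call $\Psi\colon C([-1,0],\R)\to Y$ \emph{simple} if there are $s_1,\dots,s_J\in[-1,0]$ and a partition of $\R$ into finitely many intervals, the \emph{cells}, such that $\Psi(\vp)$ depends only on which cell contains each $\vp(s_i)$. Given a simple map $\Psi_k$ and $\eta_k\in(0,1]$, let
\begin{equation}\label{pulse}
m_k(s)=\Psi_k(x_s),\qquad\hat u_k(t)=A_kF_{m_k(\ell_k(t)+3)}\Big(\frac{t-\ell_k(t)-4}{\eta_k}\Big).
\end{equation}
Thus a sojourn of $w$ in $I_k$ which begins at $\ell$ and lasts longer than $4$ produces a \emph{pulse} starting at $\ell+4$. The pulse is \emph{complete} if the sojourn lasts at least $4+\eta_k$. We write $u_k^y$ for the process $\hat u_k$ with $m_k(s)$ replaced by $S_sy$.

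\begin{lemma}\label{register}
Let $w_k,A_k,\eta_k$, a simple map $\Psi_k$ and $\ve>0$ be given. One can choose $\beta_k,G_k,\Lambda_k$ so that, for all values of the other parameters satisfying \eqref{reset},
\[
\E\big[\,|u_k(t)-\hat u_k(t)|\,;\ |u|\le A_k\text{ on }[t-7,t]\,\big]\le\ve
\]
whenever $w$ is stationary, $v,z$ are given by \eqref{formulas}, and $x$ satisfies \eqref{adm} on $[t-7,t]$.
\end{lemma}

\begin{proof}
We drop the index $k$. Number the cells $0,\dots,H-1$. For $\delta>0$ let $q$ be a bounded smooth function which equals the number of the cell at all points at distance at least $\delta$ from the endpoints of the cells. Let $\phi$ be a smooth probability density supported in $[-\delta',\delta']$, where $\delta'\le\frac12$. Define
\[
\beta(1-\ee^{-s},\xi)=\kappa\,\ee^{-s}q(\xi)\sum_{i=1}^JH^i\phi(s-3-s_i),\qquad1\le s\le4,
\]
and $\beta=0$ elsewhere, with $\kappa>0$ so small that $|\beta|\le1$. The finitely many numbers $\kappa\sum_iH^ij_i$, with $0\le j_i<H$, are distinct. So there is a smooth compactly supported $G$ with values in $[0,A]$, vanishing unless its first argument lies in $[1-\ee^{-4},1-\ee^{-5}]$, such that
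\[
G\Big(1-\ee^{-a},\ \ee^{-a}\kappa\sum_iH^ij_i\Big)=AF_y\Big(\frac{a-4}\eta\Big),\qquad4\le a\le5,
\]
where $y$ is the value of $\Psi$ for the cells $j_1,\dots,j_J$.

Let $\ell=\ell(t)$, $a=t-\ell$ and $Z=\int_0^a\ee^s\beta(1-\ee^{-s},x(\ell+s))\,ds$. On $(\ell,t]$ we have $c(w)=\rho_k(w)=1$. If $\rho_k(w(t))>0$, then $\ell_j(t)=t$ for every other level $j$, and \eqref{formulas} gives
\[
\Big|\frac{v(t)}\Lambda-(1-\ee^{-a})\Big|\le\frac{R(t)}\Lambda,\qquad
\Big|\frac{z(t)}\Lambda-\ee^{-a}Z\Big|\le\frac{R(t)}\Lambda+\frac{\Lip\beta}\Lambda\int_{-\infty}^t\ee^{s-t}R(s)\,ds .
\]
If $w(t)\notin I_k$, then $a=Z=0$, and $G(0,0)=0$. Hence
\begin{equation}\label{scale}
\E\big|u_k(t)-G(1-\ee^{-a},\ee^{-a}Z)\big|\le3(2+\Lip\beta)\Lip G/\Lambda .
\end{equation}

If $a\notin[4,5]$, then $G(1-\ee^{-a},\ee^{-a}Z)=0=\hat u_k(t)$. If $a\in[4,5]$, then $\ell$ equals the $\FF_{t-4}$-measurable time $\ell'=\ell(t-4)\vee(t-5)$. Suppose that each $x(\ell'+3+s_i)$ is at distance at least $2\delta$ from the endpoints of the cells, and that $x$ varies by at most $\delta$ over subintervals of $[t-4,t]$ of length $\delta'$. Then $Z=\kappa\sum_iH^ij_i$, where $j_i$ is the cell of $x(\ell+3+s_i)$, and again $G(1-\ee^{-a},\ee^{-a}Z)=\hat u_k(t)$. By parts (c) and (a) of Lemma \ref{est}, we can choose $\delta$ and then $\delta'$ so that these two conditions fail, within the event in the statement, with probability at most $\ve/(2A)$. This fixes $\beta$ and $G$. Finally, choose $\Lambda$ so that \eqref{scale} is at most $\ve/2$.
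\end{proof}

The second lemma says that finitely many levels forget their initial condition. It is a time-dependent variant of the argument in \cite{HMS}.

\begin{lemma}\label{forget}
For every $K\ge1$ and $k\ge1$ there is $\tau=\tau(K,k)\ge k$ with the following property. Let $g_1,g_2\colon\R^2\to[-K,K]$ be measurable and $K$-Lipschitz in the second variable, and let $c(t)\ge1$ be continuous. Consider
\begin{equation}\label{ideal}
dx=\big(-x^3+g_1(t,\zeta)\big)dt+\theta(x(t-1))\,dB,\qquad\zeta'=-c(t)\zeta+g_2(t,x),\qquad t\ge-\tau,
\end{equation}
with $|\zeta(-\tau)|\le K$. For every test function $\Theta$ on $C([-k,0],\R)$, the values of $\E\Theta(x)$ for any two initial conditions differ by at most $1/k$.
\end{lemma}

\begin{proof}
Let $P_{s,t}$ be the transition operators on $C([-1,0],\R)\times[-K,K]$. Constants depend only on $K$. Take two initial conditions at distance $\delta$ at time $s$. Let $(x,\zeta)$ be the solution starting from the first. Let $(\bar x,\bar\zeta)$ start from the second, with the same noise and with $\lambda(x-\bar x)$ added to the drift of $\bar x$, where $\lambda=2K^2+2$. For $D=x-\bar x$ and
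\[
V(t)=D(t)^2+(\zeta-\bar\zeta)(t)^2+\int_{t-1}^t\ee^{s'-t+1}D(s')^2ds',
\]
It\^o's formula gives $\frac d{dt}\E V\le-\E V$. By Burkholder's inequality, the mean distance of the two states at time $t$ is at most $C\ee^{-(t-s)/2}\delta$. By Girsanov's theorem, the relative entropy of the law of $(\bar x,\bar\zeta)$ with respect to the law without the added drift is at most $\frac12\lambda^2\E\int_s^\infty D^2dt\le C\delta^2$. The inequalities of Pinsker and of Bretagnolle--Huber bound the total variation distance between these laws by $C\delta\wedge(1-\frac12\ee^{-C\delta^2})$. By Lemma \ref{est}(a), two units of time after the start the state lies in a fixed bounded set with probability at least $\frac12$. Hence there is $\gamma\in(0,1)$ such that, for bounded Lipschitz $\Phi$ and $T\ge2$,
\begin{align*}
\osc P_{s,s+T}\Phi&\le(1-\gamma)\osc\Phi+C\ee^{-T/2}\Lip\Phi,\\
\Lip P_{s,s+T}\Phi&\le C\osc\Phi+C\ee^{-T/2}\Lip\Phi .
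\end{align*}
For large $T$, the operators $P_{s,s+T}$ therefore contract the seminorm $\osc+\frac\gamma{2C}\Lip$ by the factor $1-\gamma/2$. By Gronwall's inequality, $\E\Theta(x)$ is a Lipschitz function of the state at time $-k$, with a constant depending only on $K$ and $k$. The claim follows by iteration.
\end{proof}

\begin{proof}[Proof of Proposition \ref{entire}]
\emph{Step 1: choice of the parameters.} Put $w_1=L_0=T_0=0$ and $\eta_1=A_1=\ve_0=1$. At stage $k$, all parameters of the levels $j<k$ are known, and so are $w_k,\eta_k,A_k$. We make the following choices, in this order.

(1) Let $K_k=A_k+\sum_{j<k}(\Lambda_j+\Lambda_j\Lip\beta_j+\Lip G_j)$, let $\tau_k=\tau(K_k,k)$, and put $L_k=\tau_k+L_{k-1}+T_{k-1}+10$.

(2) Choose $0<\ve_k\le\ve_{k-1}/2$ as small as Step 3 requires. That requirement involves only quantities which are already fixed.

(3) Choose $w_{k+1}\ge w_k+6$ so that the event
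\[
\Omega_k=\{w<w_{k+1}-2\text{ on }[-L_k-10,L_k]\}
\]
has probability at least $1-\ve_k$. On $\Omega_k$ and on this interval, $u_j=\hat u_j=0$ for $j>k$, and $|u|\le A_k$.

(4) Choose an integer $T=T_k$, and then $\eta=\eta_{k+1}$, so that the following event has probability at least $1-\ve_k$: some pulse of level $k+1$ starts in $[L_k-T,-L_k-10]$, and all pulses of that level which meet $[-L_k-T,L_k]$ are complete. This event depends only on $w$. The choice is possible because $w$ is ergodic and only finitely many sojourns longer than $4$ meet a bounded interval.

(5) A \emph{train} is a finite non-empty sequence $(\sigma_i,y_i)_{i\le n}$ in $\R\times Y$ with $\sigma_1\ge-T-1$, $\sigma_{i+1}\ge\sigma_i+4$ and $\sigma_n\in[-T,-1]$. Its \emph{message} is $S_{1-\sigma_n}y_n$, and its \emph{profile} is
\[
p(t)=\int_t^0\sum_iF_{y_i}\Big(\frac{s-\sigma_i}\eta\Big)ds,\qquad-T\le t\le0 .
\]
The trains form a compact space on which message and profile are continuous. The profile determines $\sigma_n+\eta$, the right end of the support of $p'$, and then $y_n$. So it determines the message. By compactness there is $\kappa>0$ such that, if two profiles differ by at most $\kappa$, their messages $y,y'$ satisfy
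\begin{equation}\label{close}
d(S_sy,S_sy')\le\ve_k\qquad\text{for }|s|\le L_k .
\end{equation}

(6) Choose $A_{k+1}\ge A_k$ so that, with probability at least $1-\ve_k$,
\[
1+A_kT+\osc_{[-L_k-T,L_k]}\int\theta(x(s-1))\,dB_1(s)\le\tfrac13\kappa A_{k+1}.
\]
Since $\theta$ is bounded, one choice serves for all adapted $x$.

(7) Choose $M\ge255$ so that $(2+3TM^2)M^{-360}\le\kappa/3$ and $C(T+2L_k)/M\le\ve_k$, where $C$ is the constant of Lemma \ref{est}(b) for $A=A_{k+1}$. We say that $\xi\in\GG(T,M)$ \emph{carries} $y$ if some train with message $y$ and profile $p$ satisfies
\[
\Big|\xi(0)-\xi(t)+\int_t^0\xi(s)^3ds-A_{k+1}p(t)\Big|\le\tfrac13\kappa A_{k+1},\qquad-T\le t\le0 .
\]
Take the points $s_i$ of Proposition \ref{decode}, and a partition in which the cells meeting $[-M,M]$ have length at most $\delta(T,M)$. Suppose that $\xi$ carries $y$, that $\xi'$ carries $y'$, and that $\xi(s_i)$ and $\xi'(s_i)$ lie in the same cell for each $i$. By Proposition \ref{decode} the two profiles differ by at most $\kappa$, so \eqref{close} holds. For each $J$-tuple of cells, let $\Psi_k$ take a value carried by some path passing through these cells, or an arbitrary value if there is none. Then $\Psi_k$ is simple, and \eqref{close} holds with $y'=\Psi_k(\xi_0)$ whenever $\xi$ carries $y$.

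(8) Choose $\beta_k,G_k,\Lambda_k$ by Lemma \ref{register} with $\ve=\ve_k^2/(2L_k)$. Then choose $\Gamma_k$ so that $\Lambda_k\E r_k(0)\le\ve_k$.

This completes stage $k$. The construction defines $b$, and \eqref{reset} holds.

\smallskip
\emph{Step 2: proof of }(a). Let $X$ be an entire solution. By (8) and Markov's inequality,
\begin{equation}\label{output}
\PP\Big(\Omega_k,\ \int_{-L_k}^{L_k}|u_k-\hat u_k|\,dt>\ve_k\Big)\le\ve_k .
\end{equation}
With probability at least $1-4\ve_k-2\ve_{k+1}\ge1-5\ve_k$, all of the following hold: $\Omega_k$ and $\Omega_{k+1}$ occur, the events in (4) and (6) occur, the integral in \eqref{output} for level $k+1$ is at most $1$, and $x(s+\cdot)\in\GG(T,M)$ for $|s|\le L_k$. In that case let $t_k+1$ be the starting time of the last pulse of level $k+1$ before $-L_k$. Then $|t_k|\le L_{k+1}$. For $|s|\le L_k$, the pulses of level $k+1$ which meet $[s-T,s]$, shifted by $-s$, form a train with message $S_{s-t_k}m_{k+1}(t_k)$. By the equation for $x$ and by (6), the path $x(s+\cdot)$ carries this message. By (7),
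\begin{equation}\label{chain}
d\big(S_{-s}m_k(s),\,S_{-t_k}m_{k+1}(t_k)\big)\le\ve_k\qquad\text{for }|s|\le L_k .
\end{equation}
Almost surely, \eqref{chain} holds for all large $k$. The points $S_{-t_k}m_{k+1}(t_k)$ then form a Cauchy sequence. Its limit $\Pi$ satisfies
\begin{equation}\label{message}
\PP\big(d(S_{-s}m_k(s),\Pi)\le2\ve_k\text{ for all }|s|\le L_k\big)\ge1-10\ve_k ,
\end{equation}
and almost surely $m_k(s)\to S_s\Pi$ for all $s$. Define $\pi(\vp)=\lim_k\Psi_k(\vp^1)$, where $\vp^1$ is the first component of $\vp$, and give $\pi$ a fixed value where the limit does not exist. Then $\pi(X_s)=S_s\Pi$, which is (a). In particular $\Pi$ is $\FF_s$-measurable for every $s$, up to null sets, and hence independent of $\mathcal E$.

\smallskip
\emph{Step 3: proof of }(b). Fix $k$ and put $\zeta=\sum_{j<k}\Lambda_jz_j$. Define the random coefficients
\begin{align*}
g_1(t,\zeta)&=\sum_{j<k}\rho_j(w(t))\,G_j\Big(\frac{v(t)}{\Lambda_j},\frac{z^\circ(t)+\zeta}{\Lambda_j}\Big)+u_k^\Pi(t),\\
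g_2(t,x)&=\sum_{j<k}\Lambda_j\rho_j(w(t))\,\beta_j\Big(\frac{v(t)}{\Lambda_j},x\Big).
\end{align*}
They are determined by $\Pi$ and $\mathcal E$, and they satisfy the assumptions of Lemma \ref{forget} with $K=K_k$. The pair $(x,\zeta)$ solves \eqref{ideal} with $c(t)=c(w(t))$, except for an additional term $e(t)=u(t)-g_1(t,\zeta(t))$ in the drift of $x$. On $\Omega_k$ we have, for $t\in[-\tau_k,0]$, both $|e|\le A_k$ and
\[
|e|\le K_k\sum_{j\ge k}\Lambda_jr_j+|u_k-\hat u_k|+|\hat u_k-u_k^\Pi| .
\]
The first term has mean at most $2K_k\ve_k$. The second is controlled by \eqref{output}. The third is controlled by \eqref{message} and the uniform continuity of $(s,y)\mapsto F_{S_sy}$ on $[-L_k,L_k]\times Y$. Thus $\int_{-\tau_k}^0e^2dt\to0$ in probability as $\ve_k\to0$, at a rate which depends only on quantities fixed before (2).

Let $(\tilde x,\tilde\zeta)$ solve \eqref{ideal} without the term $e$, with the noise $B_1$ and the same state as $(x,\zeta)$ at time $-\tau_k$. Gronwall's inequality, applied until $\int e^2dt$ reaches $\delta$, gives
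\[
\E\Big[1\wedge\sup_{[-\tau_k,0]}|x-\tilde x|\Big]\le C(K_k,\tau_k)\,\delta^{1/2}+\PP\Big(\int_{-\tau_k}^0e^2dt\ge\delta\Big),\qquad\delta>0 .
\]
The requirement in (2) is that $\ve_k$ be small enough for these estimates to bound the left side by $1/k$.

Let $\Theta$ be a test function on $C([-n,0],\R)$ and let $k\ge n$. Let $H_k$ be the conditional expectation of $\Theta$, given $\Pi$ and $\mathcal E$, for the solution of \eqref{ideal} with the above coefficients and zero initial condition at time $-\tau_k$. It is a function of $\Pi$ and the increments of $B_2,B_3,B_4$, and this function is the same for all entire solutions. The increments of $B_1$ after $-\tau_k$ are independent of $\FF_{-\tau_k}\vee\mathcal E$. Hence Lemma \ref{forget} gives
\[
\E\big|\E[\Theta(x)\,|\,\FF_{-\tau_k}\vee\mathcal E]-H_k\big|\le3/k .
\]
Let $k\to\infty$ and recall that $\Pi$ is independent of $\mathcal E$. It follows that the law of $\Pi$ determines the joint law of $x|_{(-\infty,0]}$ and the increments of $B_2,B_3,B_4$. By \eqref{formulas}, it determines the law of $X_0$.

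\smallskip
\emph{Step 4: tightness and proof of }(c). If $w$ is stationary and \eqref{formulas} holds, then $|v|,|z|\le R+\sum_k\Lambda_k\mathbf 1_{I_k}(w)$. As long as $w$ stays bounded, $u$ is bounded and the drifts of $v,z$ grow linearly. With Lemma \ref{est}(a), this shows that the laws of all entire solutions form a tight set on $C(\R,\R^4)$.

For a solution started at time $0$, the process $w$ can be coupled with a stationary one so that the two agree from some finite time on. As $c\ge1$, the contribution of the earlier times to $v$ and $z$ decays exponentially. So the same argument shows that the segment process is tight.

Fix $y\in Y$ and $N\ge1$, and define a process $X^{(N)}$ as follows. Let $w$ be stationary and let $v,z$ be given by \eqref{formulas}. Let $x=0$ up to time $-L_N-20$. From then on, let $x$ solve \eqref{adm} with the noise $B_1$ and $u=\sum_{k<N}u_k+u_N^y$. With the convention $m_N(s)=S_sy$, the proof of \eqref{chain} applies for every $k<N$. It gives
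\begin{equation}\label{pin}
\PP\big(d(\Psi_k(x_0),y)\le2\ve_k\big)\ge1-10\ve_k,\qquad k<N .
\end{equation}
The laws of $X^{(N)}$ are tight, by the bounds above. After time $-L_N$, the drift of $X^{(N)}$ equals $b(X^{(N)})$ wherever $w<w_N-2$. Hence every limit point solves the martingale problem for \eqref{system} on $\R$, and it is an entire solution. By Lemma \ref{est}(c), $\Psi_k$ is continuous at almost every segment of the limit. So the limit satisfies \eqref{pin} for all $k$, which forces $\Pi=y$.

Finally, let $y_n\to y$. By \eqref{message}, an entire solution with $\Pi=y_n$ satisfies \eqref{pin} for all $k$, with $y_n$ in place of $y$. As before, every limit point of these solutions is an entire solution with $\Pi=y$. By (b), $\mu_{y_n}\to\mu_y$.
\end{proof}

We can now prove the main theorem. For a probability measure $\lambda$ on $Y$ write $\mu_\lambda=\int\mu_y\,\lambda(dy)$. Spaces of measures carry the weak topology.

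\begin{theorem}\label{universal}
For every continuous flow $(S_t)_{t\in\R}$ on a non-empty compact metric space $Y$ there is a $C^\infty$ vector field $b$ on $\R^4$ such that \eqref{main} has unique global solutions and the following hold.
\begin{enumerate}
\item[(i)] There are mutually singular probability measures $\mu_y$, $y\in Y$, on $C([-1,0],\R^4)$, depending continuously on $y$, with $\mu_yP_t=\mu_{S_ty}$ for all $t\ge0$.
\item[(ii)] The map $\lambda\mapsto\mu_\lambda$ is an affine homeomorphism onto a compact set $\mathcal A$. For every initial segment $\vp$, the family $(P_t(\vp,\cdot))_{t\ge0}$ is tight and all its limit points as $t\to\infty$ lie in $\mathcal A$.
\item[(iii)] The invariant measures of the segment process are exactly the measures $\mu_\lambda$ with $\lambda$ invariant under $(S_t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $b$, $\pi$ and $\mu_y$ from Proposition \ref{entire}. The measure $\mu_y$ is concentrated on $\{\pi=y\}$. If $X$ is an entire solution with $\pi(X_0)=y$, then $X(t+\cdot)$ is an entire solution and $\pi(X_t)=S_ty$. This proves (i).

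The map $\lambda\mapsto\mu_\lambda$ is continuous and affine. It is injective because the image of $\mu_\lambda$ under $\pi$ is $\lambda$. By compactness it is a homeomorphism onto its range. The measures $\nu_t=\int\mu_{S_ty}\,\lambda(dy)$, $t\in\R$, are tight and satisfy $\nu_sP_{t-s}=\nu_t$ for $s\le t$. By Kolmogorov's extension theorem they are the laws of the segments of an entire solution. Part (b) of the proposition now shows that, for \emph{every} entire solution, $X_0$ has law $\mu_\lambda$, where $\lambda$ is the law of $\pi(X_0)$.

If $X$ starts from $\vp$ and $t_n\to\infty$, then by tightness a subsequence of $X(t_n+\cdot)$ converges in law to an entire solution. This proves (ii). An invariant measure gives rise to a stationary entire solution, so it has the form $\mu_\lambda$. By (i) and injectivity, $\mu_\lambda$ is invariant if and only if $\lambda$ is.
\end{proof}

\begin{corollary}
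The smooth vector field $b$ in \eqref{main} can be chosen so that any one of the following holds.
\begin{enumerate}
\item[(i)] There are exactly $n$ ergodic invariant measures, for a given $n\ge1$.
\item[(ii)] The set of invariant measures is affinely homeomorphic to a given non-empty metrizable Choquet simplex.
\item[(iii)] The invariant measure is unique, but there is a solution whose segments have a periodic, non-constant law. In particular $P_t(\vp,\cdot)$ fails to converge for some $\vp$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) take the trivial flow on $n$ points, and for (iii) the rotation flow on the circle. By a theorem of Downarowicz \cite{D}, every non-empty metrizable Choquet simplex is affinely homeomorphic to the set of invariant measures of a homeomorphism of a compact metric space. For (ii) take the suspension flow of this homeomorphism.
\end{proof}

\begin{rem}
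If $Y$ has more than one point, then by Theorem \ref{unique} no invariant measure of the equation in Theorem \ref{universal} satisfies \eqref{crit}. Rapid growth of the derivatives of $b$, relative to the tails of these measures, is therefore unavoidable. We do not know whether the dimension $4$ can be lowered to $1$, and Theorem \ref{sharp} does not decide the cases $c=\frac14$ and $\beta=\frac12$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AK} D.V.\ Anosov and A.B.\ Katok, {\it New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans.\ Moscow Math.\ Soc.\ \textbf{23} (1970), 1--35.

\bibitem{BM} Y.\ Bakhtin and J.C.\ Mattingly, {\it Stationary solutions of stochastic differential equations with memory and stochastic partial differential equations}, Commun.\ Contemp.\ Math.\ \textbf{7} (2005), 553--582.

\bibitem{BHS} N.\ Berger, C.\ Hoffman and V.\ Sidoravicius, {\it Non-uniqueness for specifications in $\ell^{2+\epsilon}$}, Ergodic Theory Dynam.\ Systems \textbf{38} (2018), 1342--1352.

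\bibitem{BK} M.\ Bramson and S.\ Kalikow, {\it Nonuniqueness in $g$-functions}, Israel J.\ Math.\ \textbf{84} (1993), 153--160.

\bibitem{Br} M.S.\ Branicky, {\it Universal computation and other capabilities of hybrid and continuous dynamical systems}, Theoret.\ Comput.\ Sci.\ \textbf{138} (1995), 67--100.

\bibitem{BS} O.\ Butkovsky and M.\ Scheutzow, {\it Invariant measures for stochastic functional differential equations}, Electron.\ J.\ Probab.\ \textbf{22} (2017), no.\ 98, 1--23.

\bibitem{DZ} G.\ Da Prato and J.\ Zabczyk, \emph{Ergodicity for Infinite Dimensional Systems}, Cambridge University Press, Cambridge, 1996.

\bibitem{D} T.\ Downarowicz, {\it The Choquet simplex of invariant measures for minimal flows}, Israel J.\ Math.\ \textbf{74} (1991), 241--256.

\bibitem{EGS} A.\ Es-Sarhir, O.\ van Gaans and M.\ Scheutzow, {\it Invariant measures for stochastic functional differential equations with superlinear drift term}, Differential Integral Equations \textbf{23} (2010), 189--200; arXiv:0903.1959.

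\bibitem{HMS} M.\ Hairer, J.C.\ Mattingly and M.\ Scheutzow, {\it Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations}, Probab.\ Theory Related Fields \textbf{149} (2011), 223--259.

\bibitem{JO} A.\ Johansson and A.\ \"Oberg, {\it Square summability of variations of $g$-functions and uniqueness of $g$-measures}, Math.\ Res.\ Lett.\ \textbf{10} (2003), 587--601.

\bibitem{KS} A.\ Kulik and M.\ Scheutzow, {\it Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach}, Ann.\ Probab.\ \textbf{48} (2020), 3041--3076.

\bibitem{S84} M.\ Scheutzow, {\it Qualitative behaviour of stochastic delay equations with a bounded memory}, Stochastics \textbf{12} (1984), 41--80.

\bibitem{S05} M.\ Scheutzow, {\it Exponential growth rates for stochastic delay differential equations}, Stoch.\ Dyn.\ \textbf{5} (2005), 163--174.

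\bibitem{SV} D.W.\ Stroock and S.R.S.\ Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, Berlin, 1979.

\end{thebibliography}
\end{document}
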